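# Guaranteed bounds to all-order relativistic energies of atoms and molecules from an explicitly correlated basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimum principle is derived for the no-pair Dirac–Coulomb–Breit Hamiltonian with fixed nuclei, in which the positive-energy projector does not appear. For any number of electrons and any finite basis, it leads to a single Hermitian eigenvalue problem. The eigenvalues are proved to be upper bounds to the exact no-pair levels, to decrease as the basis grows, and to converge, with an error quadratic in the basis-set residuals. For light systems, the same matrices give converging lower bounds once the next level is roughly estimated from below. Such an estimate is proved for the helium ground state. Earlier explicitly correlated procedures rely on an approximate projector and carry none of these guarantees. The work is analytic, and no new numerical energies are reported.

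---

Spectroscopy of few-electron atoms and molecules can test fundamental physics only if the uncertainty of the theory is under control [1]. In non-relativistic quantum electrodynamics (nrQED) [2], the reference energy solves the Schrödinger equation. The Ritz principle then guarantees that every computed value lies above the exact one and that a lower value is a better one.

A relativistic reference is provided by the no-pair Hamiltonian [3]. For $N$ electrons, in atomic units and with the rest energy included, it is

$$
H=\Lambda H_{\rm bare}\Lambda,\qquad H_{\rm bare}=H_0+W,\qquad H_0=\sum_{i=1}^N h_i ,\tag{1}
$$

where $h=c\,\boldsymbol\alpha\cdot\boldsymbol p+\beta c^2+U$ and $U=-\sum_A Z_A/|\boldsymbol r-\boldsymbol R_A|$. The interaction is

$$
W=\sum_{i<j}\frac{1-B_{ij}}{r_{ij}},\qquad
B_{ij}=\frac12\left[\boldsymbol\alpha_i\cdot\boldsymbol\alpha_j+\frac{(\boldsymbol\alpha_i\cdot\boldsymbol r_{ij})(\boldsymbol\alpha_j\cdot\boldsymbol r_{ij})}{r_{ij}^2}\right]
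$$

in the Dirac–Coulomb–Breit (DCB) model, and $B_{ij}=0$ in the Dirac–Coulomb (DC) model. We write $P_i^\pm$ for the projectors onto the positive and negative spectrum of $h_i$. Then $\Lambda=P_1^+\cdots P_N^+$, and $\Lambda^\perp=1-\Lambda$ contains the Brown–Ravenhall continuum [4].

High precision calls for explicitly correlated basis functions, and for these $\Lambda$ is hard to construct. Bylicki, Pestka, and Karwowski approximated it by complex coordinate rotation in a Hylleraas basis [5]. Jeszenszki, Ferenc, and Mátyus brought this approach to molecules and to the Breit interaction, using explicitly correlated Gaussians (ECGs) [6,7]. The deviations from perturbation theory found in Ref. [6] were later traced to terms of order $c^{-3}$ [8], and the two-electron energies have since been converged below one part per billion (ppb) [9]. Other approximations to $\Lambda$ use an energy cutoff [7], an auxiliary orbital basis [10], or matrices of the one-electron operators over the correlated basis [11]. The last of these underlies the recent helium computations of Ref. [12].

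The lowest eigenvalue is described in Ref. [6] as an upper bound to the exact no-pair energy. This would follow if the selected functions lay in the range of $\Lambda$, but they only approximate it. Let $H\Phi=E\Phi$, and let $\eta$ be an admixture from the range of $\Lambda^\perp$. With the notation $O[\xi]=\langle\xi|O|\xi\rangle$,

$$
(H_{\rm bare}-E)[\Phi+\eta]=2\,{\rm Re}\langle\eta|W|\Phi\rangle+(H_{\rm bare}-E)[\eta].\tag{2}
$$

The energy error is therefore of first order in $\eta$ and can have either sign. Even for one electron, kinetic balance does not ensure an upper bound [13,14]. The issue matters at the precision sought: an 80 ppb difference from the DC energies of Ref. [5] persists for $Z=2$–$4$ [9], and the lower value cannot be declared the better one. To our knowledge, none of the above procedures has been shown to bound the exact no-pair energy or to converge to it.

The present work gives a procedure with both properties. It builds on several known ideas. The squared Dirac operator [15] and min–max principles [16] have been used against variational collapse for one electron. We use Jensen's operator inequality [17], in a form derived from the extension method for operator square roots [18]. The constraint is imposed in the manner of the exact augmented Lagrangian of Di Pillo and Grippo [19]. The lower bound follows the argument of Temple and Kato [20]; ECG lower bounds for the Schrödinger problem are discussed in Ref. [21]. The new element is a finite-basis functional that bounds the exactly projected many-electron energy and becomes sharp in the complete-basis limit.

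We assume that $h$ is self-adjoint on the Sobolev space $H^1$ and that, for some $g,\mu>0$,

$$
\|h\psi\|\ge g\|\psi\|,\qquad \|\boldsymbol p\psi\|\le\mu\|h\psi\| .\tag{3}
$$

For any geometry with total nuclear charge $Z<c/2$, that is $Z\le68$, this holds with $g=c(c-2Z)$ and $\mu=1/(c-2Z)$. For an atom, it holds with some finite $\mu$ up to $Z=118$ [22]. Define

$$
h_i^\pm=|h_i|P_i^\pm,\qquad D^\pm=\sum_i h_i^\pm,\qquad D=D^++D^- ,
$$

so that $H_0=D^+-D^-$. Section S1 of the Supplementary Material shows that

$$
\|W\xi\|\le\kappa\|D\xi\|,\qquad -\kappa D\le W\le\kappa D,\qquad \kappa=\tfrac{3\pi}{4}N\mu .\tag{4}
$$

The exact no-pair levels $E_1\le E_2\le\dots$ are the min–max values of $H$ over antisymmetric $H^1$ functions in the range of $\Lambda$.

Let $V\subset H^1$ be any finite-dimensional space of $4^N$-component functions that is closed under permutations of the electrons. It may be spanned, for example, by the kinetically balanced ECG spinors of Ref. [6] and their permuted copies. In an orthonormal basis $\{f_m\}$ of $V$, build the matrices

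$$
(\mathbf h_i)_{mn}=\langle f_m|h_i|f_n\rangle,\qquad
(G_i^2)_{mn}=\langle h_if_m|h_if_n\rangle,\qquad
M_i^\pm=\tfrac12\,(G_i\pm\mathbf h_i),\tag{5}
$$

where $G_i$ is the positive square root of $G_i^2$.

These matrices measure how well the imaginary-time Dirac equation can be solved within $V$. Take a path $u(t)\in V$ with $u(0)=\xi$ and with $u$ and $\dot u$ square integrable. Since $\|h_iu\|=\|G_iu\|=\|\,|h_i|u\|$, expanding the squares and integrating the total derivatives gives

$$
\begin{aligned}
\int_0^\infty\!\|\dot u\pm h_iu\|^2dt
&=\int_0^\infty\!\|\dot u+G_iu\|^2dt+2M_i^\mp[\xi]\\
&=\int_0^\infty\!\|\dot u+|h_i|u\|^2dt+2h_i^\mp[\xi].
\end{aligned}\tag{6}
$$

Thus $2M_i^\mp[\xi]$ is the minimum of the left-hand side, attained at $u=e^{-tG_i}\xi$, and it is at least $2h_i^\mp[\xi]$. As forms on $V$,

$$
\Delta_i:=M_i^+-h_i^+=M_i^--h_i^-,\qquad 0\le\Delta_i\le M_i^\pm .\tag{7}
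$$

Moreover, $\Delta_i[\xi]$ cannot increase when $V$ is enlarged, because more paths become available.

A *trial set* consists of an antisymmetric $\Psi\in V$ and auxiliary functions $\chi,\phi_1,\dots,\phi_N\in V$. With $Y=W-\frac\kappa2H_0$, define the residual

$$
\rho=Y\Psi-\chi-\sum_i h_i\phi_i\tag{8}
$$

and the non-negative numbers $a,b,s$ by

$$
a^2=\sum_iM_i^-[\Psi],\qquad b^2=\sum_iM_i^+[\phi_i],\qquad
s^2=\frac{\|\rho\|^2}{g}+\frac1{g^2}\sum_iM_i^-[\chi].\tag{9}
$$

When these are small, $\chi$ approximates $\Lambda Y\Psi$ and $\sum_ih_i\phi_i$ approximates $\Lambda^\perp Y\Psi$. The functional to be minimized is

$$
\boxed{\;F=L+A\,a^2+2b^2+2s^2,\qquad L=H_{\rm bare}[\Psi]+2\,{\rm Re}\sum_i\langle\Psi|M_i^-|\phi_i\rangle ,\;}\tag{10}
$$

with $A=3+2\kappa+Nc^2/g$. The second term of $L$ cancels the first-order error in Eq. (2). No large penalty parameter is needed: $A\approx5.13$ for He and H$_2$, and $A\approx6.25$ for Li.

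The functional $F$ is a Hermitian form in the expansion coefficients. For fixed $\Psi$ it is bounded below, by Eq. (12), so the auxiliary coefficients can be eliminated by minimization. Label the $\Psi$ block by 1 and the auxiliary block by 2. The result is

$$
\big(\mathbf F_{11}-\mathbf F_{12}\mathbf F_{22}^{-1}\mathbf F_{21}\big)\,\mathbf c=E(V)\,\mathbf S\,\mathbf c ,\tag{11}
$$

where $\mathbf S$ is the overlap matrix and a pseudoinverse is used if $\mathbf F_{22}$ is singular. We denote the eigenvalues by $E_1(V)\le E_2(V)\le\dots$.

**Theorem 1.** *Assume Eq. (3), and let $N$ be arbitrary. Every trial set satisfies*

$$
F\ \ge\ H[\Lambda\Psi]+Nc^2\,\|\Lambda^\perp\Psi\|^2 .\tag{12}
$$

*For every level with $-\infty<E_k<Nc^2$, and whenever Eq. (11) has dimension at least $k$, the following hold.*

*(i) $E_k(V)\ge E_k$.*

*(ii) If $V\subset V'$, then $E_k(V')\le E_k(V)$.*

*(iii) If the $H^1$ distance of every $H^1$ function from $V_m$ tends to zero, then $E_k(V_m)\to E_k$. Suitable floating ECG bases, with or without kinetic balance, have this completeness property.*

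To prove Eq. (12), put $\eta=\Lambda^\perp\Psi$. Since $H_0$ commutes with $\Lambda$,

$$
H_{\rm bare}[\Psi]-H[\Lambda\Psi]=H_0[\eta]-W[\eta]+2\,{\rm Re}\langle\eta|W|\Psi\rangle .
$$

Insert $W\Psi=\frac\kappa2H_0\Psi+\chi+\rho+\sum_ih_i\phi_i$. Because $h_i^-\Lambda=0$, we have $\langle\eta|h_i|\phi_i\rangle=\langle\eta|h_i^+|\phi_i\rangle-\langle\Psi|h_i^-|\phi_i\rangle$. This gives the identity

$$
\begin{aligned}
L-H[\Lambda\Psi]&=(1+\kappa)H_0[\eta]-W[\eta]+2\,{\rm Re}\,R,\\
R&=\langle\eta|\chi+\rho\rangle+\sum_i\langle\Psi|\Delta_i|\phi_i\rangle+\sum_i\langle\eta|h_i^+|\phi_i\rangle .
\end{aligned}\tag{13}
$$

From $\Lambda^\perp\le\sum_iP_i^-\le D^-/g$ and Eq. (7),

$$
g\|\eta\|^2\le D^-[\eta]\le a^2,\qquad \|\Lambda^\perp\chi\|^2+\|\rho\|^2\le gs^2 .\tag{14}
$$

Apply the Cauchy–Schwarz inequality to the three terms of $R$, using $\Delta_i\le M_i^\pm$ and $h_i^+\le M_i^+$:

$$
|R|\le\sqrt2\,as+ab+b\sqrt{D^+[\eta]} .\tag{15}
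$$

Hence $2|R|\le2a^2+2b^2+2s^2+D^+[\eta]$. Equation (4) also gives

$$
D^+[\eta]-(1+2\kappa)a^2\ \le\ (1+\kappa)H_0[\eta]-W[\eta]\ \le\ (1+2\kappa)D[\eta].\tag{16}
$$

The terms $D^+[\eta]$ cancel, leaving $L+(3+2\kappa)a^2+2b^2+2s^2\ge H[\Lambda\Psi]$. Adding $Nc^2a^2/g\ge Nc^2\|\eta\|^2$ proves Eq. (12).

For (i), we may assume $E_k(V)<Nc^2$. On the span of the first $k$ eigenvectors of Eq. (11), Eq. (12) implies

$$
H[\Lambda\Psi]-E_k(V)\|\Lambda\Psi\|^2\le-\big(Nc^2-E_k(V)\big)\|\eta\|^2\le0 .
$$

Here $\Lambda\Psi=0$ forces $\eta=0$, so $\Lambda$ maps this span onto a $k$-dimensional space. The min–max principle then gives $E_k\le E_k(V)$.

For (ii), fix a trial set. Then $F$ depends on $V$ only through

$$
\sum_i\Big\{\Delta_i[\Psi+\phi_i]+(A-1)\Delta_i[\Psi]+\Delta_i[\phi_i]+2g^{-2}\Delta_i[\chi]\Big\},
$$

and none of these terms increases when $V$ grows. The min–max principle gives (ii). Statement (iii) is proved in Sec. S2.

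Equations (13)–(16) also bound the error from the other side. With $d^2=D[\eta]$,

$$
|L-H[\Lambda\Psi]|\le(1+2\kappa)d^2+2db+2ab+3as .\tag{17}
$$

Suppose now that $\kappa<1$. This covers all neutral atoms and molecules with up to 31 electrons, and two-electron ions up to $Z=66$. By Eq. (4) and the Kato–Rellich theorem, $H$ is self-adjoint on its $H^1$ domain, and $H\ge(1-\kappa)D$ there. If $\Phi$ is a ground state, then Eqs. (13)–(16) give, for every trial set with $\|\Psi\|=1$,

$$
E_1(V)-E_1\le(H-E_1)[\Lambda\Psi-\Phi]+(2+2\kappa)d^2+(A+2)a^2+4b^2+4s^2 .\tag{18}
$$

The first term is the usual Ritz error, and every other term is the square of a residual. In contrast to Eq. (2), there is no first-order contribution.

For a lower bound we need, as in Temple's method, a number $E_*$ that separates $E_k$ from the next level. Given $E<E_*$ and a trial set, define the computable quantities

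$$
\begin{aligned}
\zeta&=(H_{\rm bare}-E)\Psi-\textstyle\sum_ih_i\phi_i ,\\
\bar d^{\,2}&=(2+E/g)\,a^2+a\big(s+\|\zeta-\rho\|/\sqrt g\big),\\
\Gamma&=(1+2\kappa)\bar d^{\,2}+2\bar db+2ab+3as ,\\
\delta&=\|\zeta\|+\sqrt{E_*/(1-\kappa)}\;(b+\kappa\bar d),\\
q&=1-a^2/g-\delta^2/(E_*-E)^2 .
\end{aligned}\tag{19}
$$

**Theorem 2.** *Let $\kappa<1$ and $E_k\le E<E_*\le\min(E_{k+1},Nc^2)$. Every trial set with $\|\Psi\|=1$ and $q>0$ gives*

$$
E-\frac1q\left(E-L+\Gamma+\frac{\delta^2}{E_*-E}\right)\ \le\ E_k\ \le\ E .\tag{20}
$$

*If $E=E_k(V_m)$ along a complete sequence of bases, trial sets in $V_m$ can be chosen so that the width of this interval tends to zero.*

The proof is in Sec. S3. For the DC model $W\ge0$, so the levels of the non-interacting problem bound $E_{k+1}$ from below. Section S4 gives a corresponding one-electron comparison operator for the DCB model. For helium, it proves that $E_*=2c^2-2.7\,E_{\rm h}$ is admissible for $k=1$ in both models. The ground state lies near $2c^2-2.90\,E_{\rm h}$ [6], so its enclosure needs no unproved spectral input.

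Three remarks concern the implementation.

First, Eq. (11) requires the usual matrix elements and the products $\langle Of_m|O'f_n\rangle$ with $O,O'\in\{h_i,W\}$. These contain at most two Coulomb-type factors. With ECGs, the Gaussian integral representation of each factor reduces them to quadratures of dimension at most two, for any $N$.

Second, $F$ is convex in the auxiliary functions and covariant under permutations. By averaging, we may take $\chi$ antisymmetric, $\phi_1$ antisymmetric in electrons $2,\dots,N$, and $\phi_j=-\pi_{1j}\phi_1$, where $\pi_{1j}$ exchanges electrons 1 and $j$. Only one matrix square root is then needed, on at most $N$ functions per primitive spinor. Because Theorem 1(i) holds for every $V$, the nonlinear parameters can be optimized directly on $E_k(V)$.

Third, the proofs of both theorems use only the spectral gap of $h$ and Eq. (4). They therefore cover the free-electron projector as well. One moves $U$ from $h$ into $W$ and takes $g=c^2$ and $\kappa=(2Z+3\pi N/4)/c$.

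In summary, the no-pair DC and DCB problems have been given a Ritz principle that works directly with explicitly correlated functions and with any number of electrons. It needs no complex rotation, no energy cutoff, and no classification of states. The upper bounds converge monotonically in nested complete bases, and under the conditions of Theorem 2 they are accompanied by converging lower bounds.

The bounds refer to the no-pair model and to exactly evaluated matrix elements. We have not implemented the procedure, so the basis size needed for a ppb interval remains to be determined. A natural first application is the 80 ppb difference between Refs. [5] and [9], followed by lithium and three-electron molecules.

---

## Supplementary Material

### S1. Operator inequalities

We use the Hardy and Kato inequalities, $r^{-2}\le4p^2$ and $r^{-1}\le\frac\pi2|p|$ [23].

Hardy's inequality gives $\|U\psi\|\le2Z\|\boldsymbol p\psi\|$. The free Dirac operator obeys $\|(h-U)\psi\|^2=c^2\|\boldsymbol p\psi\|^2+c^4\|\psi\|^2$. For $2Z<c$, the Kato–Rellich theorem therefore applies, and

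$$
\|h\psi\|\ge(1-2Z/c)\|(h-U)\psi\| .
$$

This gives the stated values of $g$ and $\mu$.

With $\boldsymbol r_{12}$ along $z$, the matrix $B_{12}$ is a product of two factors. One is the large–small exchange for both electrons. The other is $\frac12(\sigma_{1x}\sigma_{2x}+\sigma_{1y}\sigma_{2y})+\sigma_{1z}\sigma_{2z}$, with eigenvalues $1,1,0,-2$. Thus $\|B_{12}\|=2$, and pointwise $\|W\|\le3C$, where $C=\sum_{i<j}r_{ij}^{-1}$.

For distinct indices, the three types of term in $C^2$ obey

$$
\begin{aligned}
r_{ij}^{-2}&\le2(p_i^2+p_j^2),\\
(r_{ij}r_{ik})^{-1}&\le(\pi/2)^2|p_j||p_k|,\\
(r_{ij}r_{kl})^{-1}&\le(\pi/4)^2(|p_i|+|p_j|)(|p_k|+|p_l|).
\end{aligned}
$$

A given ordered pair $(j,k)$ arises in $N-2$ terms of the second type and in $(N-2)(N-3)$ terms of the third. Hence

$$
C^2\le2(N-1)\sum_ip_i^2+\Big(\frac\pi4\Big)^2(N-2)(N+1)\sum_{j\ne k}|p_j||p_k| .
$$

Both coefficients are at most $(\pi N/4)^2$. Equation (3) gives $p_i^2\le\mu^2h_i^2$, and operator monotonicity of the square root gives $|p_i|\le\mu|h_i|$. It follows that $C^2\le(\pi N\mu/4)^2D^2$, and hence $C\le(\pi N\mu/4)D$. This proves Eq. (4).

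For the free-electron projector, the same argument gives $(\sum_iU_i)^2\le(2Z/c)^2D^2$. Together with $\mu=1/c$, this yields the value of $\kappa$ quoted in the main text.

### S2. Convergence of the upper bounds

The norm $\|D\xi\|$ is equivalent to the $H^1$ norm. Let $\Pi_m$ be the projector onto $V_m$ that is orthogonal in this norm. It commutes with permutations, and $\Pi_m\xi\to\xi$ in $H^1$. Let $\Theta_K$ be the spectral projector of $D$ onto $[0,K]$. It commutes with permutations and with every $h_i$.

Suppose $\xi=\Theta_KP_i^\pm\xi$. Then $u_*(t)=e^{-t|h_i|}\xi$ solves $\dot u_*\pm h_iu_*=0$. The $H^1$ norms of $u_*$ and $\dot u_*$ are $O(e^{-gt})$. Using the path $\Pi_mu_*$ in Eq. (6), dominated convergence gives

$$
2M_i^\mp[\Pi_m\xi]\le\int_0^\infty\big\|(\partial_t\pm h_i)(\Pi_m-1)u_*\big\|^2dt\longrightarrow0 .\tag{S1}
$$

Fix $\varepsilon>0$. Since $\Theta_K\to1$ strongly in $H^1$, for large $K$ there is a $k$-dimensional space $\mathcal M$ of antisymmetric functions $\Psi_*=\Theta_K\Lambda\Psi_*$ on which $H[\Psi_*]\le(E_k+\varepsilon)\|\Psi_*\|^2$. For $K'\ge K$, put

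$$
\chi_*=\Theta_{K'}\Lambda Y\Psi_*,\qquad
\phi_{i*}=\Theta_{K'}h_i^{-1}P_1^+\cdots P_{i-1}^+P_i^-\,Y\Psi_* .\tag{S2}
$$

Because $\sum_iP_1^+\cdots P_{i-1}^+P_i^-=\Lambda^\perp$, these functions have the residual $\rho_*=(1-\Theta_{K'})Y\Psi_*$.

Take their images under $\Pi_m$ as the trial set. By Eq. (S1), $a$, $b$, and all $M_i^-[\chi]$ tend to zero. Convergence in $H^1$ gives $d\to0$ and $\rho\to\rho_*$ in $L^2$. Equation (17) then implies

$$
F\longrightarrow H[\Psi_*]+2\|\rho_*\|^2/g .
$$

These are Hermitian forms on the finite-dimensional space $\mathcal M$, so the convergence is uniform on its unit sphere. Also, $\Pi_m$ is injective on $\mathcal M$ for large $m$. Therefore

$$
\limsup_mE_k(V_m)\le E_k+\varepsilon+\frac2g\max_{\Psi_*\in\mathcal M,\ \|\Psi_*\|=1}\|\rho_*\|^2 .
$$

Letting $K'\to\infty$ and then $\varepsilon\to0$, and using (i), proves Theorem 1(iii).

It remains to show that ECGs can supply a complete sequence. Fix one positive definite exponent matrix, and let the shift vectors run through a countable dense subset of a ball in $\mathbb R^{3N}$. Multiply each Gaussian by all unit spinors and by $X(\boldsymbol p)$, which is either the identity or the kinetic-balance matrix $\bigotimes_i{\rm diag}(1,\boldsymbol\sigma_i\cdot\boldsymbol p_i/2c)$.

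Suppose $f\in H^{-1}$ annihilates all these functions. Its pairing with each spinor Gaussian is analytic in the shift vector, so it vanishes for every shift. Uniqueness of the Fourier transform gives $X^\dagger\hat f=0$ almost everywhere. Since $X$ is invertible almost everywhere, $f=0$. The span is therefore dense in $H^1$, and adding permuted copies or other Gaussians preserves this property.

### S3. Proof of the lower bounds

Note that $E>0$, because $\kappa<1$. We first show that $d\le\bar d$. Since $\zeta-\rho=[(1+\kappa/2)H_0-E]\Psi+\chi$,

$$
(1+\kappa/2)H_0[\eta]=E\|\eta\|^2+\langle\eta|\zeta-\rho-\chi\rangle .
$$

Equation (14) then gives $H_0[\eta]\le Ea^2/g+a(s+\|\zeta-\rho\|/\sqrt g)$. As $d^2=H_0[\eta]+2D^-[\eta]$, we obtain $d\le\bar d$. By Eq. (17) and $\|\Lambda\Psi\|\le1$,

$$
(H-E)[\Lambda\Psi]\ge L-\Gamma-E .\tag{S3}
$$

Write $\Lambda\Psi=\Psi_<+\xi$, where $\xi$ is the spectral component of $H$ in $[E_*,\infty)$, and put $x^2=(H-E)[\xi]$. Then

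$$
\|\xi\|^2\le\frac{x^2}{E_*-E},\qquad
D[\xi]\le\frac{H[\xi]}{1-\kappa}\le\frac{E_*\,x^2}{(1-\kappa)(E_*-E)} .
$$

Using $\Lambda\xi=\xi$ and the definition of $\zeta$,

$$
x^2=\langle\xi|H-E|\Lambda\Psi\rangle=\langle\xi|\zeta\rangle+\sum_i\langle\xi|h_i^+|\phi_i\rangle-\langle\xi|W|\eta\rangle .
$$

The right-hand side is at most $\|\xi\|\|\zeta\|+\sqrt{D[\xi]}\,(b+\kappa\bar d)\le x\delta/\sqrt{E_*-E}$. Hence

$$
x^2\le\frac{\delta^2}{E_*-E},\qquad \|\Psi_<\|^2=1-\|\eta\|^2-\|\xi\|^2\ge q .
$$

The spectrum of $H$ below $E_*$ consists of $E_1,\dots,E_k$, so

$$
(H-E)[\Lambda\Psi]\le-(E-E_k)\,q+\frac{\delta^2}{E_*-E} .
$$

Combining this with Eq. (S3) proves Eq. (20).

For the convergence, let $\Phi\in H^1$ be a normalized eigenfunction for $E_k$. Use Eq. (S2) with $K'=K$ and $\Psi_*=\Theta_K\Phi/\|\Theta_K\Phi\|$. Apply $\Pi_m$ and normalize the trial set. As $m\to\infty$, we have $E\to E_k$, $L\to H[\Psi_*]$, and $a,b,\bar d,\Gamma\to0$. In addition,

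$$
\zeta\longrightarrow(1-\Theta_K)Y\Psi_*+\Theta_K(H-E_k)\Psi_* .
$$

As $K\to\infty$, $\Psi_*\to\Phi$ in $H^1$. The last expression then tends to zero, and $H[\Psi_*]\to E_k$. A diagonal sequence in $m$ and $K$ completes the proof.

### S4. Separation of the next level with the Breit interaction

Let $\nu=Z/c$ with $8\nu^2<1$, and let $S_i=(1-\beta_i)/2$ select the small components. The matrix $B_{12}$ has norm 2, and it couples only the large–small blocks ll with ss and ls with sl. For a spinor $v$, therefore,

$$
\begin{aligned}
(1-B_{12})[v]&\ge|v|^2-4|v_{\rm ll}||v_{\rm ss}|-4|v_{\rm ls}||v_{\rm sl}|\\
&\ge-3|v_{\rm ss}|^2-|v_{\rm ls}|^2-|v_{\rm sl}|^2\ \ge\ -\tfrac32(S_1+S_2)[v].
\end{aligned}
$$

Kato's inequality gives

$$
W\ge-\tfrac{3\pi}4(N-1)\sum_iS_i|p_i| .\tag{S4}
$$

We now bound $S|p|$ on the range of $P^+$. We have

$$
c^2\|\boldsymbol p\psi\|^2+c^4\|\psi\|^2=\|(h-U)\psi\|^2\le\frac{\|h\psi\|^2}{1-8\nu^2}+\frac{\|U\psi\|^2}{8\nu^2},
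$$

and the last term is at most $\frac12c^2\|\boldsymbol p\psi\|^2$. Thus

$$
\|\boldsymbol p\psi\|\le\|y(h)\psi\|,\qquad y(x)^2=\frac2{c^2}\Big(\frac{x^2}{1-8\nu^2}-c^4\Big).
$$

The small component of $(h+c^2)\psi$ is $c\,\boldsymbol\sigma\cdot\boldsymbol p\,\psi_{\rm l}+U\psi_{\rm s}$. Its norm is at most $c\sqrt{1+4\nu^2}\,\|\boldsymbol p\psi\|$. The large component of $(h-c^2)\psi$ is $c\,\boldsymbol\sigma\cdot\boldsymbol p\,\psi_{\rm s}+U\psi_{\rm l}$. Applying the first relation to $(h+c^2)^{-1}\psi$ and the second to $\psi$, we find

$$
\begin{aligned}
\|S\psi\|&\le\|f_1(h)\psi\|,& f_1(x)&=c\sqrt{1+4\nu^2}\;\frac{y(x)}{x+c^2},\\
\|\,|p|S\psi\|&\le\|f_2(h)\psi\|,& f_2(x)&=\frac{\sqrt2}{c}\sqrt{(x-c^2)^2+4Z^2y(x)^2}.
\end{aligned}
$$

The Heinz–Kato inequality [24] states that if $T$ is a contraction and $\|O_1T\xi\|\le\|O_2\xi\|$ for non-negative self-adjoint $O_1,O_2$, then $\|O_1^{1/2}T\xi\|\le\|O_2^{1/2}\xi\|$. Take $T=S\,(f_1(h)+\varepsilon)^{-1}$, $O_1=|p|$, and $O_2=f_2(h)/(f_1(h)+\varepsilon)$, and let $\varepsilon\to0$. This gives $P^+S|p|P^+\le f(h)P^+$ with $f=f_1f_2$. On the range of $\Lambda$,

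$$
H\ \ge\ \sum_i\Big[h_i-\tfrac{3\pi}4(N-1)f(h_i)\Big].\tag{S5}
$$

The levels of the right-hand side follow from the one-electron spectrum and bound the corresponding $E_k$ from below.

For helium, put $t=x-c^2$. The twofold degenerate $1s$ level has $t\ge-2.001$, and the rest of the positive spectrum has $t\ge-0.501$. With $c=137.036$,

$$
y^2\le1.002\,(4t+64+2t^2/c^2),\qquad t^2+16y^2\le1.004\,(t+32)^2 ,
$$

and so

$$
f\le1.42\,\frac{(t+32)\,y}{t+2c^2}.
$$

For $t\le100$, we have $y\le21.6$ and $\frac{3\pi}4f\le0.002\,(t+32)$. For $t\ge100$, we have $y\le1.42\,(t+2c^2)/c$ and $\frac{3\pi}4f\le0.04\,(t+32)$. Hence $t-\frac{3\pi}4f$ is at least $-2.07$ for the $1s$ level and at least $-0.57$ elsewhere.

Only one antisymmetric state has both electrons in $1s$. Therefore $E_2\ge2c^2-2.64\,E_{\rm h}$, and $E_*=2c^2-2.7\,E_{\rm h}$ is admissible. The same bound holds for the DC model, where $W\ge0$.
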